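\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\title{Mixed Pricing in Congested Markets:\\ How Much Welfare Survives Randomization?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sellers who own congestible links and compete in prices for a continuum of buyers. In the model of Acemoglu and Ozdaglar, pure equilibria keep $5/6$ of the optimal welfare, but they need not exist. The efficiency of mixed equilibria was left open, and to our knowledge no positive guarantee was known for them.

We determine this efficiency exactly for large markets. As the share of demand that any one seller can serve tends to zero, every mixed equilibrium keeps a $1-1/e$ fraction of the optimal welfare, up to a vanishing error, and the constant is tight. The guarantee holds for every demand curve, for all continuous non-decreasing latencies, for sellers who own several links, and under independent private information. For sellers of any size in the Acemoglu--Ozdaglar model, we prove that every mixed or correlated equilibrium keeps at least $0.573$ of the optimum. Both proofs charge the lost welfare to the sellers' profits.
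\end{abstract}

\section{Introduction}
Toll roads, access networks and computing services are sold in much the same way. Sellers post prices, and buyers go wherever price plus delay is lowest. The standard model of such a market is a network of parallel links:
\begin{itemize}
\item Each link belongs to a seller, and its latency grows with the traffic on it.
\item Each infinitesimal buyer takes a link of least total cost, or stays out if that cost exceeds her value.
\end{itemize}
The efficiency theory for this model is a theory of pure equilibria. These can fail to exist, already with two sellers and convex latencies~\cite{AO}, and the sellers then have to randomize. Our question is: ``What fraction of the optimal welfare does a \emph{mixed} equilibrium keep, and how does it depend on the \emph{size} of the sellers?''

\subsection*{The Model and the Equilibrium Concept}
Sellers first choose prices, independently and possibly at random. Buyers see the realized prices and settle into a Wardrop flow, in which all used links have the same total cost. We call this cost the \emph{level} of the market. Welfare is the value of the served buyers minus their total delay. The \emph{efficiency} of an equilibrium is its expected welfare divided by the optimal welfare.

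A market is \emph{standard} if each seller owns one link, all buyers have the same value, and the latencies are convex and vanish at zero flow. A market is \emph{$\eps$-dispersed} if no seller can carry more than an $\eps$ fraction of the buyers at a delay that any buyer would tolerate.

\subsection*{Price Competition without Pure Equilibria}
Acemoglu and Ozdaglar~\cite{AO} proved a tight bound of $5/6$ for pure equilibria of standard markets. They showed that a single realization of a mixed equilibrium can be arbitrarily bad. They conjectured that $5/6$ also bounds the average, and left the question open.

Randomization creates a kind of waste that first-order conditions do not capture. When one seller draws a high price, buyers crowd onto the cheaper links until delay has absorbed the price difference. Nobody collects that difference.

\vskip3pt\noindent{\bf Charging Lost Welfare to Profit~}
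We charge lost welfare to profit, in the spirit of Anshelevich and Sekar~\cite{AS}, who study networks without congestion. They begin from marginal-cost prices and write the lost welfare as an area under the demand curve. They then use the equilibrium condition to bound this area by $M$ times the sellers' profit, where $M$ is the number of monopolies and the inverse demand is log-concave.

We work with the \emph{residual} demand of each seller. That curve is random and is produced by the rivals' strategies, so we cannot assume anything about its shape. Equilibrium does cap it: a seller with profit $\pi$ cannot expect to sell more than $\pi/q$ at price $q$. Delay on her links is demand that she would keep after raising her price. It is therefore an area under the capped curve, and her profit pays for it.

\subsection{Our contributions}
\noindent{\bf Large Markets~}
Normalize the mass of buyers and the largest value to one, and let $W^*$ be the optimal welfare.
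\begin{enumerate}
\item Every mixed equilibrium of an $\eps$-dispersed market has expected welfare at least $(1-1/e)W^*-9\eps^{1/3}$ (Theorem~\ref{thm:large}). The demand curve, the latencies and the ownership of links are arbitrary.
\item The constant is tight, already for standard markets (Theorem~\ref{thm:tight}). In particular, the conjectured $5/6$ does not hold.
\item The loss needs both randomization and inelastic demand. Without either one, large markets are fully efficient in the limit (Claim~\ref{clm:efficient}).
\end{enumerate}

\noindent{\bf Sellers of Any Size~}
In every standard market, every mixed or correlated equilibrium has efficiency at least $0.573$ (Theorem~\ref{thm:any}). Here we fall short of an exact answer: the worst case lies between $0.573$ and $1-1/e\approx0.632$. The table gives the worst-case efficiency of standard markets.

\begin{center}
\begin{tabular}{l|c|c}
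 & sellers of any size & $\eps$-dispersed, $\eps\to0$\\\hline
pure equilibria & $5/6$ \cite{AO} & $1$\\
mixed equilibria & between $0.573$ and $1-1/e$ & exactly $1-1/e$
\end{tabular}
\end{center}

\subsection{Related Work}
\noindent{\bf Price Competition with Congestion.}
The closest work is~\cite{AO}, which also proves a tight bound of $2\sqrt2-2$ for pure equilibria when latencies may be positive at zero flow. Hayrapetyan, Tardos and Wexler~\cite{HTW} and Ozdaglar~\cite{Oz} treat elastic demand. Later papers add serial links~\cite{AOserial}, investment~\cite{JWV,HS} and price caps~\cite{HSV}. These efficiency bounds concern pure equilibria. Bertrand competition on networks without delay is studied in~\cite{CR,AS}.

\vskip3pt\noindent{\bf Large Markets.}
Allen and Hellwig~\cite{AH} and Vives~\cite{Vives} show that mixed Bertrand--Edgeworth equilibria approach the competitive price as firms become small. In their models demand slopes downward and rationing causes no delay. Feldman et al.~\cite{FILRS} obtain price-of-anarchy bounds for large games, using noise to limit the influence of any one player. In our tight example, an arbitrarily small seller keeps full control of the market level.

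\vskip3pt\noindent{\bf Smoothness in Auctions.}
Integrating the equilibrium inequality against $dq/q$ is the device behind the $1-1/e$ bound of Syrgkanis and Tardos for first-price auctions~\cite{ST}, and we use it throughout. Our displacement argument in Section~\ref{sec:any} is modeled on its multi-unit version~\cite{dKMST}. Those proofs count the displaced bids as revenue. Here the gap between a buyer's payment and the market level is burned, so it needs a separate charge. Mixing against an equal-revenue residual demand, as our example does, is classical~\cite{Varian}.

\section{Definitions and Preliminaries}\label{sec:prelim}
There is a unit mass of buyers with values in $[0,1]$. Let $D(t)$ be the mass with value strictly above $t$, and $D(t-)$ the mass with value at least $t$. There are finitely many sellers, and seller $i$ owns a finite set $L_i$ of links. Link $k$ has a continuous non-decreasing latency $\ell_k\ge0$ and a price $p_k\ge0$.

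An \emph{outcome} is a flow $(x_k)$ together with a level $P\in[0,1]$ such that
\[
p_k+\ell_k(x_k)\ge P\ \text{ for all $k$, with equality if }x_k>0,
\qquad D(P)\le\sum_k x_k\le D(P-).
\]
Outcomes exist by the usual potential argument~\cite{BMW}. We fix any measurable rule that selects one for each price vector; all our results hold for every such rule. Writing $V(t)=\int_t^1D(s)\,ds$ for the buyers' surplus at level $t$, the welfare of an outcome is
\[
W=V(P)+\sum_k p_kx_k .
\]
The optimum $W^*\le1$ is the largest value of served buyers minus total delay, over all flows.

\vskip3pt\noindent{\bf Mixed Equilibrium.~}
Sellers draw their price vectors independently. Almost every vector drawn by seller $i$ maximizes her expected profit $\E\sum_{k\in L_i}p_kx_k$. We write $\pi_i$ for this maximum and $\Pi=\sum_i\pi_i$. In a \emph{correlated} equilibrium the prices may be dependent, and no seller gains by replacing her price vector with a function of it.

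\vskip3pt\noindent{\bf Supply and Size.~}
Let $h_k(s)=\max\{y\in[0,1]:\ell_k(y)\le s\}$, with $h_k(s)=0$ if the set is empty. This function is non-decreasing and right-continuous. The supply of seller $i$ at level $t$, and the total supply, are
\[
X_i(t)=\sum_{k\in L_i}h_k(t-p_k),\qquad X(t)=\sum_iX_i(t).
\]
The market is \emph{$\eps$-dispersed}, for $0<\eps\le1$, if $\sum_{k\in L_i}h_k(1)\le\eps$ for every $i$. The \emph{price-taking profit} of seller $i$ at level $t$ is
\[
\hat\pi_i(t)=\sum_{k\in L_i}\max_{y\in[0,1]}y\,(t-\ell_k(y)).
\]

\begin{lemma}\label{lem:basic}
The following hold in every market.
\begin{enumerate}
\item[(i)] In any outcome, $h_k(t-p_k)\le x_k\le h_k(P-p_k)$ for all $t<P$.
\item[(ii)] If some prices rise and none falls, then either the flow is unchanged or the level does not fall.
\item[(iii)] $W^*\le V(t)+\sum_i\hat\pi_i(t)$ for every $t\in[0,1]$.
\end{enumerate}
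\end{lemma}

\section{Effect of Randomized Prices on Efficiency in Large Markets}\label{sec:large}
We begin with our main result. The body of the paper gives the idea of each proof, and the appendices give the details.

\begin{theorem}\label{thm:large}
Every mixed equilibrium of an $\eps$-dispersed market satisfies
\[
\E W\ \ge\ \Big(1-\frac1e\Big)W^*-9\eps^{1/3}.
\]
\end{theorem}
\emph{(Proof Sketch)} Supply is a sum of small independent terms, so it stays close to its mean. The level need not concentrate, because supply and demand can both be flat over a long range of levels. Let $\theta$ be the lowest level at which expected supply nearly meets demand. No seller is likely to be able to push the level below $\theta$, so each earns almost her price-taking profit $\hat\pi_i(\theta)$. By Lemma~\ref{lem:basic}(iii), $\Pi+V(\theta)$ is then almost at least $W^*$.

What remains is the surplus $V(\theta)-V(P)$ that buyers lose when the level exceeds $\theta$. Whenever $P>\theta+\eta$, a seller could have raised all her prices by $\eta$ and kept her entire supply at level $\theta$. Equilibrium limits the probability of this event, and integrating over $\eta$ gives the key inequality
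\[
\text{Lost Welfare}=\E[V(\theta)-V(P)]\ \le\ \frac1e\big(\Pi+V(\theta)\big)+O(\eps^{1/3}).\qquad\qed
\]

\subsection*{When does a large market become fully efficient?}
\begin{claim}\label{clm:efficient}
Consider an $\eps$-dispersed market.
\begin{enumerate}
\item Every pure equilibrium has $W\ge W^*-7\eps^{1/3}$.
\item If $\beta>0$ and $D(s)-D(t)\ge\beta(t-s)$ for all $0\le s<t\le1$, then every mixed equilibrium has $\E W\ge W^*-(1+3/\beta)\eps^{1/3}$.
\end{enumerate}
\end{claim}

\subsection*{Sellers with private information}
Suppose that each seller's latencies are her private type, that types are independent, and that the market is $\eps$-dispersed for every type profile.
\begin{claim}\label{clm:bayes}
Every Bayes--Nash equilibrium has $\E W\ge(1-1/e)\,\E W^*-9\eps^{1/3}$.
\end{claim}

\section{Tightness: One Small Monopoly Suffices}\label{sec:tight}
\begin{theorem}\label{thm:tight}
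For all $\eps,\delta>0$ there is an $\eps$-dispersed standard market with $W^*=1$ and a mixed equilibrium in which $\E W\le1-1/e+\delta$. All prices in this equilibrium are at least $1/e$.
\end{theorem}
\emph{(Proof Sketch)} Let $a=1/e$. One seller, the leader, can carry a small share $\sigma$ of the buyers without delay. Many much smaller followers can together carry the remaining $1-\sigma$ without delay, and all of them post the price $a$. We choose the followers' latencies so that the leader sells $a\sigma/t$ at any price $t\in[a,1)$. She is indifferent among these prices, and she draws one with $\Pr[\text{price}\ge t]\approx a/t$. This keeps the followers from raising their prices. The level always equals the leader's price, so the followers' buyers suffer an expected delay close to $a\ln(1/a)=1/e$. $\qed$

\vskip3pt\noindent{\bf Discussion.}
The leader is a monopolist on her residual inverse demand $\lambda(x)=a\sigma/x$. The monopoly condition of~\cite{AS}, which reads $\lambda(x)=x|\lambda'(x)|$ for one monopoly without costs, holds at every point of this curve. Without congestion, her indifference would affect only the few buyers she serves. With congestion, her price sets the cost paid by every buyer in the market.

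\section{Looking beyond Large Markets: Sellers of Any Size}\label{sec:any}
In this section the market is standard. We identify each seller with her link, $D(t)=1$ for $t<1$, and each $\ell_i$ is convex with $\ell_i(0)=0$. We first dispose of markets in which supply is scarce.

\begin{lemma}\label{lem:scarce}
In a standard market, either every correlated equilibrium is fully efficient, or $W^*\ge1/2$ and some optimal flow serves all buyers.
\end{lemma}

Together with Theorems~\ref{thm:large} and~\ref{thm:tight}, this gives the exact limit as a ratio.

\begin{corollary}
Every mixed equilibrium of an $\eps$-dispersed standard market has efficiency at least $1-1/e-18\eps^{1/3}$. The worst-case efficiency tends to $1-1/e$ as $\eps\to0$.
\end{corollary}

\begin{theorem}\label{thm:any}
Every correlated equilibrium of a standard market, and hence every mixed equilibrium, has efficiency at least $0.573$. If no link is ever used at a price below $1/e$, the efficiency is at least $1-1/e$, and this is tight.
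\end{theorem}
\emph{(Proof Sketch)} A large seller who wants her optimal share must displace traffic that overloads other links. To do so she must undercut the price plus latency of that traffic. We fix a threshold $A$ and let every seller try all prices above it. These deviations pay for all the delay, with one exception: overload on links priced below $A$ is partly too cheap to displace. Convexity lets us charge this part to the owners of those links, because the latency of an overloading unit can be matched with the price increase that another unit on the same link would survive. Balancing the two charges gives $A=0.336$. $\qed$

\section{Conclusions and Future Work}
Randomized prices can destroy a $1/e$ fraction of the welfare of a congested market, however small its sellers are. In large markets they cannot destroy more, whatever the demand and the latencies. In standard markets with sellers of any size, they destroy at most $0.427$.

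The main remaining question is whether $1-1/e$ holds for sellers of any size. We expect that it does, but we have not proved it. By Theorem~\ref{thm:any}, a counterexample must use prices below $1/e$. Guarantees for large sellers who own several links, or whose latencies are positive at zero flow, are also open.

\begin{thebibliography}{99}
\bibitem{AO} D. Acemoglu and A. Ozdaglar. Competition and efficiency in congested markets. \emph{Mathematics of Operations Research} 32(1):1--31, 2007.
\bibitem{AOserial} D. Acemoglu and A. Ozdaglar. Competition in parallel-serial networks. \emph{IEEE Journal on Selected Areas in Communications} 25, 2007.
\bibitem{AH} B. Allen and M. Hellwig. Bertrand--Edgeworth oligopoly in large markets. \emph{Review of Economic Studies} 53, 1986.
\bibitem{AS} E. Anshelevich and S. Sekar. Price competition in networked markets: How do monopolies impact social welfare? arXiv:1410.1113.
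\bibitem{BMW} M. Beckmann, C. B. McGuire and C. B. Winsten. \emph{Studies in the Economics of Transportation}. Yale University Press, 1956.
\bibitem{CR} S. Chawla and T. Roughgarden. Bertrand competition in networks. \emph{SAGT}, 2008.
\bibitem{dKMST} B. de Keijzer, E. Markakis, G. Sch\"afer and O. Telelis. Inefficiency of standard multi-unit auctions. \emph{ESA}, 2013.
\bibitem{FILRS} M. Feldman, N. Immorlica, B. Lucier, T. Roughgarden and V. Syrgkanis. The price of anarchy in large games. \emph{STOC}, 2016.
\bibitem{HS} T. Harks and A. Schedel. Capacity and price competition in markets with congestion effects. arXiv:1905.05683.
\bibitem{HSV} T. Harks, M. Schr\"oder and D. Vermeulen. Toll caps in privatized road networks. arXiv:1802.10514.
\bibitem{HTW} A. Hayrapetyan, \'E. Tardos and T. Wexler. A network pricing game for selfish traffic. \emph{Distributed Computing} 19, 2007.
\bibitem{JWV} R. Johari, G. Weintraub and B. Van Roy. Investment and market structure in industries with congestion. \emph{Operations Research} 58, 2010.
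\bibitem{Oz} A. Ozdaglar. Price competition with elastic traffic. \emph{Networks} 52, 2008.
\bibitem{ST} V. Syrgkanis and \'E. Tardos. Composable and efficient mechanisms. \emph{STOC}, 2013.
\bibitem{Varian} H. Varian. A model of sales. \emph{American Economic Review} 70, 1980.
\bibitem{Vives} X. Vives. Rationing rules and Bertrand--Edgeworth equilibria in large markets. \emph{Economics Letters} 21, 1986.
\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:prelim}: Preliminaries}
\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) If $x_k>0$ then $\ell_k(x_k)=P-p_k$, which gives the upper bound. If $x_k<h_k(t-p_k)$ then $p_k+\ell_k(x_k)\le t<P$, which is impossible.

(ii) Let primes denote the new prices and outcome, and suppose $P'<P$. By (i),
\[
x'_k\le h_k(P'-p'_k)\le h_k(P'-p_k)\le x_k
\]
for every $k$. Also $\sum_kx'_k\ge D(P')\ge D(P-)\ge\sum_kx_k$. Hence $x'=x$.

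(iii) Any set of buyers of mass $y$ has total value at most $V(t)+ty$. A flow $(y_k)$ therefore has welfare at most $V(t)+\sum_ky_k(t-\ell_k(y_k))$.
\end{proof}

\section{Proofs from Section~\ref{sec:large}: Large Markets}
Fix a mixed equilibrium of an $\eps$-dispersed market. Put $\kappa=\eps^{1/3}$ and $m(t)=\E X(t)$.

\begin{lemma}\label{lem:conc}
Let $t,c\in[0,1]$, $X=X(t)$ and $m=m(t)$.
\begin{enumerate}
\item[(a)] If $m\le1$ then $\Pr[X\ge m+\kappa]\le\kappa$.
\item[(b)] If $c\le m-\kappa$ then $\Pr[X\le c]\le2\kappa$.
\item[(c)] $\E(c-X)^+\le(c-m)^++\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $X_i(t)$ are independent and lie in $[0,\eps]$, so $\operatorname{Var}X\le\eps m$. Part (a) is Chebyshev's inequality. For (b), use $m\le1+(m-c)$ to get
\[
\Pr[X\le c]\le\frac{\eps m}{(m-c)^2}\le\eps\Big(\frac1{\kappa^2}+\frac1\kappa\Big)\le2\kappa .
\]
For (c), if $m\le1$ then $\E|X-m|\le\sqrt\eps\le\kappa$. If $m>1$ then $(c-X)^+\le|1-X/m|$, whose mean is at most $\sqrt{\eps/m}\le\kappa$.
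\end{proof}

The functions $D$ and $m$ are right-continuous and $D(1)=0$, so we may define
\[
\theta=\min\{t\in[0,1]:D(t)-m(t)\le2\kappa\},\qquad Y=(D(\theta)-X(\theta))^+ .
\]
Lemma~\ref{lem:conc}(c) gives $\E Y\le3\kappa$. Lemma~\ref{lem:basic}(i) gives the following fact, which we use several times:
\begin{equation}\label{eq:sandwich}
\text{if }\theta\le t<P,\text{ then }\ X(\theta)\le\sum_kx_k\le D(t)\le D(\theta)\le X(\theta)+Y .
\end{equation}

\begin{lemma}[Sellers earn their price-taking profit]\label{lem:taking}
For every $i$, $\pi_i\ge(1-\kappa)\hat\pi_i(\theta)$. Consequently $\Pi+V(\theta)\ge W^*-\kappa$.
\end{lemma}
\begin{proof}
Assume $\theta>0$, since $\hat\pi_i(0)=0$. For $t<\theta$ we have $m(t)<D(t)-2\kappa\le1$. Since $\eps\le\kappa$, Lemma~\ref{lem:conc}(a) gives $\Pr[X(t)\ge D(t)-\eps]\le\kappa$. These events grow with $t$, so their union over $t<\theta$ also has probability at most $\kappa$. Hence the event
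\[
\mathcal G_i=\Big\{\sum_{j\ne i}X_j(t)+\eps<D(t)\text{ for all }t<\theta\Big\},
\]
which depends only on the other sellers, has probability at least $1-\kappa$.

On $\mathcal G_i$ the level is at least $\theta$, whatever seller $i$ posts. Indeed, a level $t<\theta$ requires a total flow of at least $D(t)$, while Lemma~\ref{lem:basic}(i) allows at most $\sum_{j\ne i}X_j(t)+\eps$.

Let $y_k$ maximize $y(\theta-\ell_k(y))$. On each of her links where this maximum is positive, let seller $i$ post $\theta-\ell_k(y_k)-\eta$, for a small $\eta>0$. On $\mathcal G_i$, Lemma~\ref{lem:basic}(i) with $t=\theta-\eta$ shows that such a link carries at least $y_k$. Letting $\eta\to0$ proves the first statement. The second follows from Lemma~\ref{lem:basic}(iii) and $W^*\le1$.
\end{proof}

Let $r_i=\sum_{k\in L_i}p_kh_k(\theta-p_k)$ be the revenue from seller $i$'s supply at level $\theta$. Both $r_i$ and $X_i(\theta)$ are determined by her own price vector, which we denote by $\mathbf p_i$.

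\begin{lemma}[Delay is demand that survives a price increase]\label{lem:raise}
For every $\eta>0$, almost surely,
\begin{equation}\label{eq:raise}
\big(r_i+\eta X_i(\theta)\big)\Pr[P>\theta+\eta\mid\mathbf p_i]\le\pi_i .
\end{equation}
Moreover, $\sum_i\E(\pi_i-r_i)^+\le\E Y$.
\end{lemma}
\begin{proof}
Let seller $i$ raise all her prices by $\eta$, and suppose that the original level exceeds $\theta+\eta$. By Lemma~\ref{lem:basic}(ii), either the flow is unchanged or the new level also exceeds $\theta+\eta$. In both cases Lemma~\ref{lem:basic}(i) shows that each of her links carries at least $h_k(\theta-p_k)$. The deviation therefore earns at least the left side of~\eqref{eq:raise}, and it cannot earn more than $\pi_i$.

For the second statement, her expected profit given $\mathbf p_i$ equals $\pi_i$, and used links have price at most one. So
\[
(\pi_i-r_i)^+\le\E\Big[\sum_{k\in L_i}\big(x_k-h_k(\theta-p_k)\big)^+\ \Big|\ \mathbf p_i\Big].
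\]
Sum the terms inside the expectation over all links. If $P\le\theta$, the sum is zero. If $P>\theta$, it equals $\sum_kx_k-X(\theta)$, which is at most $Y$ by~\eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Write $m=m(\theta)$. Let $\theta'$ be the least $t\in[\theta,1]$ with $D(t)\le m-\kappa$, or $\theta'=1$ if there is none. Put $\Delta=\theta'-\theta$. Since $D>m-\kappa$ on $[\theta,\theta')$,
\begin{equation}\label{eq:delta}
\Delta m\le V(\theta)+\kappa .
\end{equation}
If $\theta'<1$, then $P>\theta'$ implies $X(\theta)\le D(\theta')\le m-\kappa$ by~\eqref{eq:sandwich}. So $\Pr[P>\theta']\le2\kappa$ by Lemma~\ref{lem:conc}(b). This bound is trivial if $\theta'=1$. Using~\eqref{eq:sandwich} once more,
\begin{equation}\label{eq:lost}
\E[V(\theta)-V(P)]\le\int_\theta^1D(t)\Pr[P>t]\,dt
\le\sum_i\int_0^\Delta\E\big[X_i(\theta)\mathbf 1\{P>\theta+\eta\}\big]d\eta+\E Y+2\kappa .
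\end{equation}

We now charge the $i$th term to seller $i$. Condition on $\mathbf p_i$, apply~\eqref{eq:raise}, and substitute $u=r_i+\eta X_i(\theta)$. If $\pi_i>0$, the conditional integral is at most
\[
\int_{r_i}^{r_i+\Delta X_i(\theta)}\min\Big\{1,\frac{\pi_i}u\Big\}du
\le(\pi_i-r_i)^++\pi_i\ln\frac{\pi_i+\Delta X_i(\theta)}{\pi_i}
\le(\pi_i-r_i)^++\frac{\pi_i+\Delta X_i(\theta)}e .
\]
The last step uses $\ln v\le v/e$. If $\pi_i=0$, the conditional integral is zero and the final bound still holds.

Take expectations and sum over $i$. By Lemma~\ref{lem:raise}, \eqref{eq:delta}, \eqref{eq:lost} and $\E Y\le3\kappa$,
\[
\E[V(\theta)-V(P)]\le\frac{\Pi+V(\theta)+\kappa}e+8\kappa .
\]
Finally, by Lemma~\ref{lem:taking},
\[
\E W=\Pi+\E V(P)\ge\Big(1-\frac1e\Big)\big(\Pi+V(\theta)\big)-\frac\kappa e-8\kappa\ge\Big(1-\frac1e\Big)W^*-9\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:efficient}]
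By Lemma~\ref{lem:taking}, $\E W\ge W^*-\kappa-\E[V(\theta)-V(P)]$. Only outcomes with $P>\theta$ contribute positively to the last expectation.

1. In a pure equilibrium with $P>\theta$, let $\eta$ increase to $P-\theta$ in~\eqref{eq:raise} and sum over $i$. This gives $(P-\theta)X(\theta)\le\sum_i(\pi_i-r_i)\le Y$. Hence
\[
V(\theta)-V(P)\le(P-\theta)(X(\theta)+Y)\le2Y\le6\kappa .
\]

2. If $\theta<t<P$, then~\eqref{eq:sandwich} gives $\beta(t-\theta)\le D(\theta)-D(t)\le Y$. Hence $V(\theta)-V(P)\le Y/\beta$, which has mean at most $3\kappa/\beta$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:bayes}]
The supplies $X_i(t)$ are still independent and lie in $[0,\eps]$, so Lemma~\ref{lem:conc} and the definitions of $\theta$ and $\theta'$ are unchanged. Let $\pi_i$ be seller $i$'s expected profit given her type, and condition on her type whenever we condition on $\mathbf p_i$.

The event $\mathcal G_i$ is independent of her type, so $\pi_i\ge(1-\kappa)\hat\pi_i(\theta)$ for almost every type. Lemma~\ref{lem:basic}(iii) holds for every type profile, so $\Pi+V(\theta)\ge\E W^*-\kappa$, where now $\Pi=\sum_i\E\pi_i$. Lemma~\ref{lem:raise} and the conditional bound in the proof of Theorem~\ref{thm:large} hold for each type. Averaging over types gives the claim.
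\end{proof}

\section{Proofs from Section~\ref{sec:tight}: Tightness}
\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $a=1/e$ and $b\in(a,1)$, and let $K\ge4$ be an integer. Put
\[
\sigma=\frac1K,\qquad N=K^2+1,\qquad z=\frac{1-\sigma}N .
\]
All buyers have value one. The leader has latency $(a/\sigma)(y-\sigma)^+$, so her supply function on $[0,1]$ is $\sigma(1+s/a)$. Each of the $N$ followers has the supply function
\[
h(s)=z+\frac\sigma N\cdot\frac s{a+s}\qquad(0\le s\le1).
\]
That is, a follower's latency is zero on $[0,z]$, is the inverse of $h$ on $[z,h(1)]$, and continues along its tangent afterwards. It is convex because $h$ is concave. The market is standard and $4\sigma$-dispersed. Since $\sigma+Nz=1$, we have $W^*=1$.

Every follower posts $a$. The leader posts a random price $t\in[a,b]$, with $\Pr[t=a]=\sigma$ and $\Pr[t\ge s]=(1-\sigma)a/s$ for $a<s\le b$.

For any prices, the level is at most the highest posted price. Otherwise Lemma~\ref{lem:basic}(i) would give a total flow above $\sigma+Nz=1$. Prices above one sell nothing, so we ignore them.

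\vskip3pt\noindent\emph{The leader.}
At a level $s\in[a,1]$ the followers together supply $Nh(s-a)=1-a\sigma/s<1$. Suppose that the leader posts $t\in[a,1)$. The followers cannot serve all buyers, so the level is exactly $t$. Each follower then carries $h(t-a)$. For $t>a$ this follows from Lemma~\ref{lem:basic}(i) and the continuity of $h$. For $t=a$ it holds because the upper bounds in that lemma sum to one. So the leader sells $a\sigma/t$ and earns $a\sigma$.

At $t=1$ she sells at most $a\sigma$. At $t<a$ the level is at most $a$, so she earns at most $t\sigma(2a-t)/a\le a\sigma$. Her strategy is therefore a best response.

\vskip3pt\noindent\emph{A follower.}
Her expected flow is $y=\E h(t-a)\in[z,1/N]$, and her profit is $ay$. Suppose that she posts $q$ instead.

If $q<a$, the level is at most $t$. Since $h'\le\sigma/(Na)$, her expected flow is at most $y+(a-q)\sigma/(Na)$. Her profit is then at most $ay-(a-q)(y-\sigma/N)$. This is at most $ay$, because $y\ge z\ge\sigma/N$.

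If $q>a$, put $u=1-a/q$ and $\sigma'=\sigma(1-1/N)$. When $t\ge q$, the level is at most $t$, so her flow is at most $h(t-q)\le h(t-a)$. When $t<q$, she sells only if the level is at least $q$. In that event the leader carries at least $\sigma$, and every other follower carries at least $h(q-a)=z+\sigma u/N$. So when $t<q$ her flow is at most $(z-\sigma'u)^+$. There are two cases.
\begin{itemize}
\item Suppose $\sigma'u\ge z$. She sells only when $t\ge q$, and then at most $1/N$. Her profit is at most $q\cdot(1-\sigma)(a/q)/N=az\le ay$.
\item Suppose $\sigma'u<z$. Her flow never exceeds $h(t-a)$, and it is smaller by at least $\sigma'u$ when $t=a$. Since $\sigma\sigma'=1/N\ge y$, her expected flow is at most $y-\sigma\sigma'u\le y(1-u)=ay/q$. Her profit is at most $ay$.
\end{itemize}
The profile is therefore an equilibrium.

\vskip3pt\noindent\emph{Welfare.}
We have $\E P=\E t=a+(1-\sigma)a\ln(b/a)$ and $\Pi\le a\sigma+a$. Hence
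\[
\E W=1-\E P+\Pi\le1+a\sigma-(1-\sigma)a\ln(b/a).
\]
The right side tends to $1-1/e$ as $K\to\infty$ and $b\to1$.
\end{proof}

\section{Proofs from Section~\ref{sec:any}: Sellers of Any Size}
\subsection{Scarce Supply}
\begin{proof}[Proof of Lemma~\ref{lem:scarce}]
Let $\mu_i>0$ maximize the concave function $y(1-\ell_i(y))$ on $[0,1]$, and put $\tau_i=1-\ell_i(\mu_i)$. For $0<c<1$, convexity gives $\ell_i(c\mu_i)\le c\,\ell_i(\mu_i)$. Comparing $c\mu_i$ with $\mu_i$ yields $\ell_i(\mu_i)\le1/(1+c)$. Letting $c\to1$ gives $\tau_i\ge1/2$.

Suppose $\sum_i\mu_i\ge1$. Each function $y(1-\ell_i(y))$ is non-decreasing on $[0,\mu_i]$ and maximal at $\mu_i$. So some optimal flow $z$ has $z_i\le\mu_i$ and $\sum_iz_i=1$. Its latencies are at most $1/2$, so $W^*\ge1/2$.

Now suppose $\sum_i\mu_i<1$, so that $W^*=\sum_i\mu_i\tau_i$. By the optimality of $\mu_i<1$, the slope of $\ell_i$ beyond $\mu_i$ is at least $\tau_i/\mu_i$. In particular,
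\begin{equation}\label{eq:slope}
\mu_i\le h_i(1-\tau_i+s)\le\mu_i(1+s/\tau_i)\qquad(s\ge0).
\end{equation}
Fix a correlated equilibrium and let $\gamma=\max_i(\tau_i-\operatorname{ess\,inf}p_i)$. We claim that $\gamma\le0$.

Otherwise let seller $j$ attain the maximum, and choose $0<\eta<\gamma/2$ with $\sum_i\mu_i(1+2\eta/\tau_i)<1$. Let seller $j$ raise her price by $\eta$ whenever $p_j<\tau_j-\gamma+\eta$, an event of positive probability. Almost surely all prices satisfy $p_i\ge\tau_i-\gamma$. By~\eqref{eq:slope}, the total supply at level $t=1-\gamma+2\eta<1$ is below one. So the level after the deviation exceeds $t$, and her new flow satisfies
\[
x'_j\ge h_j(t-p_j-\eta)\ge\mu_j .
\]
If $x_j>x'_j$, then the level did not fall, by Lemma~\ref{lem:basic}(ii). This gives $\ell_j(x_j)\le\ell_j(x'_j)+\eta$. In every case, then, $x_j-x'_j\le\eta\mu_j/\tau_j$. Her gain is
\[
\eta x'_j-p_j(x_j-x'_j)\ge\eta\mu_j(1-p_j/\tau_j)>0,
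\]
which contradicts equilibrium.

Thus $p_i\ge\tau_i$ almost surely for all $i$. If seller $i$ posts $\tau_i-\eta$ for a small $\eta>0$, then~\eqref{eq:slope} shows that supply is below one at every level. The level is therefore one, and she sells at least $\mu_i$. Letting $\eta\to0$, her expected profit is at least $\mu_i\tau_i$. Summing over $i$ gives $\E W\ge W^*$.
\end{proof}

\subsection{An Inequality for Every Price Vector}
Let $z$ be an optimal flow with $\sum_iz_i=1$. By convexity,
\begin{equation}\label{eq:B}
B:=\sum_i\int_0^{z_i}\ell_i(y)\,dy\le\frac12\sum_iz_i\ell_i(z_i)=\frac{1-W^*}2 .
\end{equation}
Fix a price vector with outcome $(x,P)$. Let $x_0=1-\sum_ix_i$ be the unserved mass; $x_0>0$ implies $P=1$. Write $x_i(q)$ for seller $i$'s flow when she alone changes her price to $q$. For a threshold $A\in(0,1)$, define
\[
a_i=\min\{p_i,A\},\qquad I_i=\int_{a_i}^1x_i(q)\,dq,\qquad J_i=\int_{a_i}^Ax_i(q)\,dq .
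\]

\begin{lemma}\label{lem:point}
$P\le B+Ax_0+\sum_i(a_ix_i+I_i+J_i)$.
\end{lemma}
\begin{proof}
In this proof, an integral from $x_i$ to $z_i$, or from $z_i$ to $x_i$, is zero if its upper limit is below its lower limit.

\vskip3pt\noindent\emph{Step 1: residual demand.}
For $0<y\le1$ let
\[
T_i(y)=\sup\Big\{t\in[0,1]:y+\sum_{j\ne i}X_j(s)\le1\text{ for all }0\le s<t\Big\}.
\]
If $q+\ell_i(y)<T_i(y)$, then $x_i(q)\ge y$. Otherwise the new level $P'$ would satisfy $P'\le q+\ell_i(y)<T_i(y)\le1$. All buyers would then be served, although the total flow would be less than $y+\sum_{j\ne i}X_j(P')\le1$. Exchanging the order of integration, for $0\le c\le d\le1$,
\begin{equation}\label{eq:area}
\int_c^dx_i(q)\,dq\ge\int_0^1\big(\min\{T_i(y)-\ell_i(y),\,d\}-c\big)^+dy .
\end{equation}
By Lemma~\ref{lem:basic}(i), $T_i(y)\ge P$ for $y\le x_i$. We also have $(T_i-\ell_i-a_i)^+\ge(T_i-A)^+-\ell_i$. Therefore
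\begin{equation}\label{eq:I}
I_i\ge\int_0^{x_i}\big(P-a_i-\ell_i(y)\big)dy+\int_{x_i}^{z_i}\big((T_i(y)-A)^+-\ell_i(y)\big)dy .
\end{equation}

\vskip3pt\noindent\emph{Step 2: displacing the overload.}
For $t<P$ let
\[
O(t)=x_0+\sum_j\big|\{y\in(z_j,x_j]:p_j+\ell_j(y)>t\}\big|,
\]
where $|\cdot|$ denotes length. The set in the $j$th term is contained in $(X_j(t),x_j]$, and it is empty if $x_j\le z_j$. So if $x_i<z_i$, then $\sum_{j\ne i}X_j(t)\le1-x_i-O(t)$. This shows that $T_i(y)\ge t$ for all $y\le x_i+O(t)$.

Since $\sum_i(z_i-x_i)^+=x_0+\sum_j(x_j-z_j)^+\ge O(t)$, it follows that
\[
\sum_i\big|\{y\in(x_i,z_i]:T_i(y)\ge t\}\big|\ge\sum_i\min\{(z_i-x_i)^+,O(t)\}\ge O(t).
\]
Integrate over $A<t<P$, using $p_j+\ell_j(y)\le P$ for $0<y\le x_j$:
\begin{equation}\label{eq:displace}
\sum_i\int_{x_i}^{z_i}(T_i(y)-A)^+dy\ge(P-A)x_0+\sum_j\int_{z_j}^{x_j}(p_j+\ell_j(y)-A)^+dy .
\end{equation}
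If $P\le A$, the right side is zero and the inequality is trivial.

Now sum~\eqref{eq:I} over $i$ and insert~\eqref{eq:displace}. The latency terms of~\eqref{eq:I} add up to $B+\sum_j\int_{z_j}^{x_j}\ell_j$. Moreover,
\[
\ell_j-(p_j+\ell_j-A)^+=\min\{\ell_j,A-p_j\}\le\min\{\ell_j,A-a_j\},
\]
and the last expression is non-negative. We obtain
\begin{equation}\label{eq:almost}
\sum_iI_i\ge P-\sum_ia_ix_i-Ax_0-B-\sum_j\int_0^{x_j}\min\{\ell_j(y),A-a_j\}\,dy .
\end{equation}

\vskip3pt\noindent\emph{Step 3: cheap links pay for themselves.}
It remains to bound the $j$th integral in~\eqref{eq:almost} by $J_j$. That integral vanishes unless $p_j<A$ and $x_j>0$, in which case $P=p_j+\ell_j(x_j)$. A convex function that vanishes at zero is superadditive, so $\ell_j(x_j)-\ell_j(y)\ge\ell_j(x_j-y)$. By~\eqref{eq:area},
\[
J_j\ge\int_0^{x_j}\min\{\ell_j(x_j)-\ell_j(y),\,A-p_j\}\,dy\ge\int_0^{x_j}\min\{\ell_j(x_j-y),\,A-p_j\}\,dy .
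\]
Substituting $y\mapsto x_j-y$ completes the proof.
\end{proof}

\subsection{Charging to Profit}
\begin{proof}[Proof of Theorem~\ref{thm:any}]
By Lemma~\ref{lem:scarce}, we may assume that an optimal flow serves all buyers. Take $A\le1/e$. In a correlated equilibrium, for each $q>0$, almost surely
\[
q\,\E[x_i(q)\mid p_i]\le p_i\,\E[x_i\mid p_i].
\]
Integrating against $dq/q$ over $[a_i,1]$ and over $[a_i,A]$ gives
\[
\E[I_i+J_i\mid p_i]\le p_i\ln\big(A/a_i^2\big)\,\E[x_i\mid p_i].
\]
When $p_i=0$ the left side is zero, and we read the right side as zero. Since $1-W=P-\sum_ip_ix_i$, Lemma~\ref{lem:point} yields
\[
1-\E W\le B+A\,\E x_0+\sum_i\E[x_i\,g(p_i)],\qquad
g(p)=\begin{cases}p\ln(A/p^2)&p<A,\\ A+p\,(\ln(1/A)-1)&p\ge A.\end{cases}
\]
Used links have $p_i\le1$. The first branch of $g$ is at most $2\sqrt A/e$, its value at $p=\sqrt A/e$. The second branch is at most $A+\ln(1/A)-1$.

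For $A=0.336$, these two numbers are $0.4264\ldots$ and $0.4266\ldots$. Both of them, and $A$ itself, are below $0.427$. Since $x_0+\sum_ix_i=1$, inequality~\eqref{eq:B} gives
\[
\E W\ge0.573-\frac{1-W^*}2\ge0.573\,W^* .
\]

If no link is used at a price below $1/e$, take $A=1/e$. Then $g(p_i)=1/e$ on every used link, and the same computation gives
\[
\E W\ge1-\frac1e-\frac{1-W^*}2\ge\Big(1-\frac1e\Big)W^* .
\]
Theorem~\ref{thm:tight} shows that this bound is tight.
\end{proof}

\end{document}
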